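# Extreme avalanches in the Zhang model of Self-Organized Criticality

Claude

*Autonomous unpublished manuscript*

**Abstract.** The largest avalanches of the slowly driven Zhang model with parallel update are studied analytically in every dimension $d\ge2$. On a cylinder of linear size $L$, the largest possible avalanche has of order $L^{d+2}$ topplings and expels a finite fraction of the stored energy. In the Bak, Tang, and Wiesenfeld model the size is at most of order $L^{d+1}$ and the loss at most of order $L^{d-1}$. On the open hypercube, Zhang avalanches with a loss of order at least $L^{d-1/2}$ recur in the steady state. There the largest radius is linear in $L$, and the largest size and duration grow at least as $L^{d+1}$ and $L^d$. The mean size is proved to be of order $L^2$. These results are compared with earlier numerical estimates, several of which cannot be asymptotic.

## I. Introduction

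A slowly driven open system can relax through avalanches of very different sizes although no parameter has been tuned. Bak, Tang, and Wiesenfeld (BTW) [1] called this Self-Organized Criticality. Their sandpile has integer heights and is abelian [2]. In Zhang's variant [3] the energy is continuous and a relaxing site gives away all that it holds, so the abelian property is lost. Whether this changes the scaling is a long-standing question.

For $d\ge2$ the evidence is mostly numerical. Lübeck [4] found BTW exponents in $d=2$, whereas Milshtein *et al.* [5] did not. Giacometti and Díaz-Guilera [6] found agreement in $d=2$ and disagreement in $d=3$. They also measured how the largest size, duration and radius grow with $L$, and used a sublinear growth of the radius to reconcile two dynamical exponents. Pastor-Satorras and Vespignani [7] later found that finite-size scaling fails in $d=2$. Their high moments of the size gave an exponent near $3.4$, which they regarded as spurious.

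On the mathematical side, the model has been studied as a dynamical system [8,9]. In particular, Kruglikov and Rypdal [9] discuss the maximal size and duration by following an avalanche through a nearly critical lattice. The stationary state in $d=1$, where the topplings commute, is analyzed in Refs. [10,11]. Recent progress on BTW avalanches [12] relies on spanning trees, which are not available here. We know of no earlier proof that a Zhang avalanche can exceed, by a power of $L$, the bounds obeyed by all BTW avalanches.

The present work gives such a proof for every $d\ge2$. First, on a cylinder the exponent of the largest size is exactly $d+2$, against at most $d+1$ for BTW. Second, on the open hypercube the two models have different exponents for the largest output current, also in $d=2$. Third, the exponent of the largest radius is exactly $1$, and the measured exponents of the largest size and duration lie below rigorous lower bounds.

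Section II defines the model and Sec. III the observables. Section IV contains the results, their proofs and the comparison with earlier estimates. Section V states what remains open.

## II. The slowly driven Zhang model

Write a site as $x=(x_\perp,y)$ with $1\le y\le L$. The sites with a given $y$ form a *layer*. We use two lattices.

- On the *box*, $x_\perp\in\{1,\dots,L\}^{d-1}$ and all faces are open.
- On the *cylinder*, $x_\perp\in(\mathbb Z/M\mathbb Z)^{d-1}$, with $M\ge4$ even and $L\ge dM$. Only the two ends are open.

The number of sites is $V$. Throughout, $L$ is large, and $c,C$ are positive constants that depend only on $d$.

Each site carries an energy $E(x)\ge0$. It is *active* if $E(x)\ge1$ and *stable* otherwise. The dynamics is as follows.

1. Choose a site uniformly and add to it an energy uniform in $(0,1/4)$.
2. Let $e_\tau(x)=E_\tau(x)$ at active sites and $e_\tau(x)=0$ elsewhere, including outside the lattice. All active sites topple at once:
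$$E_{\tau+1}=E_\tau-e_\tau+Pe_\tau,\qquad Pf(x)=\frac1{2d}\sum_{z\sim x}f(z).\tag{1}$$
3. Repeat Step 2 until all sites are stable, then return to Step 1.

This is the *ordinary* driving, used for instance in Ref. [7]. In the *accelerated* driving of Ref. [6], Step 1 is repeated at the same site until that site is active. Reference [6] reports that the acceleration does not change the exponents, but we do not assume this.

## III. Avalanche observables and energy balance

An avalanche has size $S$ (the number of topplings), duration $T$, radius of gyration $\xi$ about its seed, and output $J$ (the energy lost through the boundary). The largest values define the exponents
$$s_{\max}\sim L^{\phi},\qquad T_{\max}\sim L^{z_f},\qquad \xi_{\max}\sim L^{\eta},\qquad J_{\max}\sim L^{\kappa}.\tag{2}$$
The first three are those of Ref. [6]. On the box we take the maxima over an unlimited run. On the cylinder we take them over all possible avalanches, at fixed $M/L$.

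Reference [6] also identifies $\phi$ with the cutoff exponent in the scaling form
$$p(S)=S^{-\tau_s}F(S/L^{\phi_c}).\tag{3}$$
We keep $\phi$ and $\phi_c$ distinct.

Let $u(x)$ be the energy released by $x$ during some period and $I(x)$ the energy added there. Summing Eq. (1) gives $(1-P)u=I+E^{\rm in}-E^{\rm fin}$. Hence
$$\sum_xu(x)=\sum_x\Gamma(x)\,[I(x)+E^{\rm in}(x)-E^{\rm fin}(x)],\tag{4}$$
where $\Gamma=(1-P)^{-1}1$ is the mean exit time of a simple random walk. If $\delta(x)$ is the distance from $x$ to the exterior, then $\delta(x)^2\le\Gamma(x)\le dy(L+1-y)$. The spatial average $\overline\Gamma$ is therefore of order $L^2$.

For comparison, a BTW avalanche started at $x_0$ topples each site $x$ at most $\delta(x)$ times. Indeed, $v=\min\{\delta(\cdot),\delta(x_0)\}$ is a minimum of affine functions. It is superharmonic, and strictly so at $x_0$. Toppling each $x$ exactly $v(x)$ times thus leaves every height below threshold. By the least action principle [13], no site topples more often than this in the true avalanche. On both lattices,
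$$S^{\rm BTW}\le VL,\qquad J^{\rm BTW}\le CV/L.\tag{5}$$

## IV. Critical exponents and Results

**Theorem 1.** *On both lattices every avalanche has $T\le S\le CVL^2$ and $J\le CV$. With accelerated driving, the lower and upper limits of the running mean of $S$ lie almost surely between $cL^2$ and $CL^2$.*

**Theorem 2.** *On the cylinder there are a stable configuration and a single addition whose avalanche has*
$$S\ge cVL^2,\qquad J\ge cV.$$
*Thus $\phi=d+2$ and $\kappa=d$. With ordinary driving, such an avalanche occurs with positive probability in a run started from the empty lattice.*

**Theorem 3.** *On the box with ordinary driving, from any stable initial configuration, each of the following occurs almost surely infinitely often:*

*(a) an avalanche with $J\ge cL^{d-1/2}$;*

*(b) an avalanche with $T=L^d$ and $\xi\ge cL$;*

*(c) an avalanche with $S\ge cL^{d+1}$.*

The main mechanism is that a laterally uniform avalanche cannot come to rest in nearly critical layers without draining them. We prove this first, and then show how a single seed can produce such an avalanche. We fix
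$$\rho=1-\frac1{1000d}.$$

### A. Mean size and upper bounds

The law $\langle S\rangle\sim L^2$ is exact for BTW [2] and is commonly expected of conservative models. For the Zhang model one must exclude that single topplings carry an energy growing with $L$. We use the alternation of sublattices noted in Ref. [7].

**Lemma 1.** *Suppose that the initially active sites lie on one sublattice and have energies below $2$. Then the activity alternates between the two sublattices, and no energy exceeds $4d$.*

*Proof.* A site active at time $\tau+1$ had an active neighbor at time $\tau$, which gives the alternation. The bound is clear for $\tau=0,1$. Assume it up to time $\tau\ge1$, and let $x$ be active at time $\tau+1$.

If $x$ was active at time $\tau-1$, then $E_\tau(x)=0$, so $E_{\tau+1}(x)=Pe_\tau(x)\le4d$.

Otherwise, each neighbor $z$ active at time $\tau$ was stable at time $\tau-1$ and received nothing from $x$ in that step. Hence $e_\tau(z)<1+\frac{2d-1}{2d}\,4d=4d-1$. Since $E_\tau(x)<1$, we get $E_{\tau+1}(x)<4d$. ∎

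*Proof of Theorem 1.* By Lemma 1, $S\le\sum_xu(x)\le4dS$. For a single avalanche, Eq. (4) gives $S\le\frac54V\overline\Gamma$. The output is at most the total energy, which is below $5V/4$.

With accelerated driving, the input of each avalanche lies between its first increment, of mean $1/8$, and $5/4$. Apply Eq. (4) to $t$ avalanches, divide by $t$, and use the law of large numbers. The lower and upper limits of the mean size lie between $\overline\Gamma/(32d)$ and $5\overline\Gamma/4$. ∎

### B. Discharge of flat configurations

Each layer splits into two *classes* according to the parity of $x_\perp$. Call an evolution *flat* if it satisfies the hypothesis of Lemma 1 and the energy is constant on each class of each layer. Flatness is preserved by Eq. (1). The equations for a flat evolution are the same on the cylinder and on the slab $\mathbb Z^{d-1}\times\{1,\dots,L\}$.

**Lemma 2.** *In a flat evolution, suppose that six consecutive layers are stable at time $\tau$, and that one of the two middle layers has toppled earlier. Then some site in these six layers has $E_\tau<17/18$.*

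*Proof.* Suppose that all these energies lie in $[17/18,1)$. Let $s<\tau$ be the last time at which a middle layer was active. By reflection we may assume that the upper one was active.

In that layer, let $B_0$ be the class that toppled at time $s$, releasing $b\ge1$ per site, and let $A_0$ be the other class. Let $B_j$ and $A_j$ be the classes lying $j$ layers directly above them. Write $u$ for the energy released per site at times $s,\dots,\tau-1$, and put $\alpha=u(A_1)$.

By the choice of $s$ and by parity, $u(B_0)=b$, while $A_0$ and the class below $B_0$ release nothing. The balance $E_\tau=E_s-u+Pu$ at $B_0$, $A_0$ and $A_1$ gives, in this order,
$$u(B_1)\ge\frac{17d}{9},\qquad \alpha<2d-2(d-1)b\le2,$$
$$\Big(1-\frac1d\Big)u(B_1)+\frac{u(A_2)}{2d}<1+\alpha.\tag{6}$$
For $d\ge3$ the left side of Eq. (6) is at least $34/9$ and the right side is below $3$, a contradiction.

For $d=2$, Eq. (6) gives $u(A_2)<4\alpha-32/9$. The class $B_1$ was stable at time $s$, so its balance gives
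$$\frac{17}{18}<1-u(B_1)+\frac b4+\frac\alpha2+\frac{u(B_2)}4 .$$
Hence $u(B_2)>134/9-b-2\alpha$. Finally, the balance at $A_2$ gives
$$1>-u(A_2)+\frac{u(B_2)}2+\frac\alpha4>11-\frac b2-\frac{19}4\alpha .$$
Together with $\alpha<4-2b$, this implies $b<1$, again a contradiction. ∎

Let $U_\tau(y)$ be the energy released before time $\tau$ by a pair of sites of layer $y$, one from each class. The energy lost below such a pair in the first layer is $U_\tau(1)/2d$.

**Lemma 3.** *Let $w\le L$ be a large multiple of $12$. In a flat evolution, suppose that layers $1,\dots,w$ start at energy $\rho$ and that each has toppled before time $\tau_0$. Then at time $\tau_0+Cw^2$,*
$$U(1)\ge cw,\qquad \sum_{y\le w}U(y)\ge cw^3 .$$

*Proof.* Let $D(y)$ be the initial energy of a pair in layer $y$ minus its current energy. Equation (1) gives $U(y+1)-2U(y)+U(y-1)=-2dD(y)$, with $U(0)=0$. Therefore
$$U(y)=yU(1)-2d\sum_{k<y}(y-k)D(k).\tag{7}$$
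For $k\le w$ we always have $-4d\le D(k)\le2$, by Lemma 1. In a stable layer $D(k)\ge-1/1000$. If the stable layer contains a site below $17/18$, then $D(k)\ge1/18-1/1000$.

Take $\tau\ge\tau_0$, and let $a_\tau$ be the number of active layers among the first $w$. Divide the first $w/2$ layers into blocks of six. Lemma 2 applies to at least $w/12-a_\tau$ of these blocks. Since $U(w+1)\ge0$, Eq. (7) yields
$$\frac{U_\tau(1)}{2d}\ge\sum_{k\le w}\Big(1-\frac k{w+1}\Big)D(k)\ge\frac1{36}\Big(\frac w{12}-a_\tau\Big)-\frac w{1000}-4da_\tau\ge\frac w{800}-5da_\tau .$$

If $a_\tau\le w/(8000d)$ at some time in $[\tau_0,\tau_0+N)$, then $U(1)\ge dw/800$ from that time on. Otherwise, since each toppling releases at least $1$, Eq. (7) gives at time $\tau_0+N$
$$\frac{Nw}{8000d}\le\sum_{y\le w}U(y)\le w^2U(1)+4d^2w^3 .$$
For $N=Cw^2$ with $C$ large, this implies $U(1)\ge w$.

In both cases $U(1)\ge c_1w$, with $c_1=\min\{1,d/800\}$. Equation (7) then gives $U(y)\ge c_1wy-2dy^2\ge c_1wy/2$ for $y\le c_1w/(4d)$. Summing over these $y$ completes the proof. ∎

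### C. A flat front from a single seed

Fix $q>1/(2d)$ so close to $1/(2d)$ that
$$(2d-1)q<\rho,\qquad 2dq-\rho<1/4 .$$
Let $O$ be an orientation of all edges that meet the lattice, and give each site $q$ times its out-degree. The active sites are then exactly the *sources*, whose $2d$ edges all point outward. A source releases $2dq$, so its toppling just reverses its edges. On these configurations the Zhang rule is thus the known edge-reversal dynamics of chip-firing [14].

Let $[O]$ be the stable configuration obtained by lowering each source to $\rho$. To *tip* such a source is to add $2dq-\rho$ to it.

For the moment, let the lattice be unbounded in all its open directions. Fix a site $o=(o_\perp,y_0)$. Put $r=|y-y_0|$, let $\ell$ be the lattice distance from $x_\perp$ to $o_\perp$, and let $\pi\in\{0,1\}$ be the parity of $r+\ell$. Call a site even or odd according to $\pi$. Define
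$$g=2r+\pi,\qquad f=\max\{2r+\pi,\;2\ell-\pi\}.\tag{8}$$
Both functions change by $\pm1$ or $\pm3$ across each edge, and $f-g$ is a nonnegative multiple of $4$. Let $O_g$ and $O_f$ orient every edge toward the larger value.

**Lemma 4.** *The sources of $O_g$ are the even sites of layer $y_0$, and the only source of $O_f$ is $o$. Starting from $O_f$, with its source active, each site $x$ topples exactly at the times $f(x),f(x)+4,f(x)+8,\dots$. The same holds for $g$. At time $2m$ the two configurations coincide wherever $\ell\le m$.*

*Proof.* The proposed toppling times of two neighbors interlace. By induction on time, a site cannot become a source before its next proposed time. It does so at that time if some neighbor topples one step earlier.

Such a neighbor exists. From an odd site, step laterally toward $o_\perp$, or in any lateral direction if $\ell=0$. From an even site, step vertically toward $y_0$, or in either vertical direction if $r=0$. By Eq. (8) this step lowers $f$ by exactly $1$, except at $o$, where it leads from $0$ to $3$. It also lowers $g$ by exactly $1$, except at the even sites of layer $y_0$, where it leads from $0$ to $3$. This identifies the sources and proves both schedules.

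At any time, each edge points toward the endpoint whose next toppling is later. The two schedules differ at a site only by topplings at times up to $f-4$, and only if $f>g$, in which case $f\le2\ell$. At time $2m$ the next topplings therefore agree wherever $\ell\le m+1$. The energies agree wherever $\ell\le m$. ∎

Return to the finite lattice. Choose $m$ and $w$ with $w+2m+1\le L$, and set $y_0=w+m+1$. On the box we also require that all lateral positions with $\ell\le m$ lie inside it. Define the stable configuration
$$E^*=\rho\ \ \text{ for } y\le w,\qquad E^*=[O_f]\ \ \text{ for } y>w,$$
and tip $o$. We compare this avalanche with the flat evolution $\mathcal F$ that starts from $\rho$ for $y\le w$, and from $q$ times the out-degree in $O_g$ for $y>w$.

Before time $2m$, only sites with $r<m$ topple in either evolution. In the avalanche, these sites also have $\ell\le m$. Neither the boundary nor the first $w$ layers have yet played any role. By Lemma 4,
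$$\text{at time }2m\text{ the avalanche coincides with }\mathcal F\text{ wherever }\ell\le m.\tag{9}$$

In $\mathcal F$, layer $w+1$ topples at time $2m$. Since $\rho+1/(2d)\ge1$, each lower layer first topples at most one step after the layer above it. Hence Lemma 3 applies to $\mathcal F$ with $\tau_0=2m+w+1$.

*Proof of Theorem 2.* Take $m=(d-1)M/2$, the largest value of $\ell$ on the cylinder. Let $w$ be the largest multiple of $12$ allowed, so that $w\ge L/d-13$. By Eq. (9) the avalanche equals $\mathcal F$ from time $2m$ on. Lemmas 1 and 3 give
$$J\ge cM^{d-1}w,\qquad S\ge cM^{d-1}w^3 .$$
Theorem 1 provides the matching upper bounds.

From the empty lattice, $E^*$ can be built by additions without any toppling. To obtain positive probability we use a continuity argument, which applies to any finite sequence of additions in $(0,1/4)$ and the avalanches they cause.

Multiply the initial energies and all additions by $1+\varepsilon$. For small $\varepsilon>0$ the topplings are unchanged, and no energy ever equals $1$. The topplings are then decided by finitely many strict linear inequalities. They persist under all sufficiently small perturbations of the initial energies and additions, and $J$ varies continuously. ∎

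### D. The steady state on the box

Say that $E'$ is *accessible* from $E$ if a finite sequence of additions in $(0,1/4)$, each followed by relaxation, leads from $E$ to $E'$. Every stable $E'\ge E$ is accessible from $E$.

**Lemma 5.** *On the box with ordinary driving, fix a finite sequence of additions applied to the uniform configuration $E\equiv dq$. Almost surely, its avalanches are reproduced infinitely often, with the same topplings and arbitrarily small errors in the energies.*

*Proof.* Let $k(x)$ be the number of coordinates of $x$ that exceed $1$, and take $0<\varepsilon<1/(2d)$. A *round* consists of two steps.

1. Raise each site other than the corner $(1,\dots,1)$, if it lies below $1-k(x)/2d$, to within $\varepsilon$ above that value.
2. Raise the corner into $[1,1+\varepsilon)$.

A site at distance $\tau$ from the corner receives its first shares simultaneously from its $k(x)$ nearer neighbors. By induction it topples at time $\tau$, releasing less than $1+2k(x)/2d\le2$. The corner also releases less than $2$. Afterwards a site receives at most $d$ shares, each below $1/d$. Thus every site topples exactly once.

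Let $1+s_j(x)$ be the energy released by $x$ in round $j$, so that $0\le s_j<1$. Since $k(x)\le d$, for $j\ge2$ we have
$$s_j(x)\le\varepsilon+\frac1{2d}\Big[\sum_{z\text{ nearer}}s_j(z)+\sum_{z\text{ farther}}s_{j-1}(z)\Big],$$
where $z$ runs over the neighbors of $x$ in the box. Iterating along a random walk from $x$ gives
$$s_j(x)\le\varepsilon\,\Gamma(x)+\mathrm{Prob}(\text{the walk stays in the box for }j-1\text{ steps}).$$
For small $\varepsilon$ and large $j$ this is below $2dq-1$, whatever the initial configuration. All energies left by round $j$ are then below $dq$.

We can now raise every site into a small window and apply the prescribed additions, as in the continuity argument above. The whole procedure takes a bounded number of additions. Its probability is bounded below uniformly in the initial configuration, so it occurs infinitely often almost surely. ∎

It remains to reach $E^*$. Each exterior neighbor of the box is attached to exactly one site. If its edge points inward, we can reverse that edge by adding $q$ to the site. When this creates a source, we first raise the site to $\rho$ and then tip it.

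**Lemma 6.** *Let $O$ be acyclic. Let $n\ge0$ be an integer function on the box and its exterior neighbors, with $n(a)-n(b)\in\{0,1\}$ on every edge $a\to b$. Let $O^n$ be obtained by reversing the edges on which this difference is $1$. Suppose that every source of $O^n$ in the box is a source of $O$ at which $n=0$. Then $[O^n]$ is accessible from $[O]$.*

*Proof.* Let $k$ count the reversals performed so far at each vertex. The current orientation $O^k$ is acyclic. We keep $k\le n$ and use the following implication:
$$a\to b\text{ in }O^k\ \text{ and }\ k(b)<n(b)\quad\Longrightarrow\quad k(a)<n(a).\tag{10}$$
If the edge has its original direction, then $k(a)=k(b)$ and $n(a)\ge n(b)$. Otherwise $k(a)=k(b)-1$ and $n(a)\ge n(b)-1$. Both cases give Eq. (10).

If $k\ne n$, follow edges backward from a vertex with $k<n$. We reach a vertex with $k<n$ and no incoming edge. In a stable configuration it is an exterior vertex or an untipped source, and we reverse its edges by additions.

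In the ensuing avalanche, no site with $k=n$ topples. By Eq. (10), all neighbors of such a site would also have $k=n$, so it would be a source of $O^n$. It would then be an original source that has never been tipped and still holds $\rho$. Thus $k$ increases until it equals $n$. ∎

*Proof of Theorem 3(a).* We reach $E^*$ from $E\equiv dq$ in three steps.

*Step 1.* The uniform configuration is $[O]$ for the orientation toward larger $H=x_1+\dots+x_d$, where $x_d=y$. Let $H'=y+\big((x_1+\dots+x_{d-1})\bmod2\big)$. Apply Lemma 6 with $n=(H'-H)/2+\text{const}$.

The result is a *layered* orientation. By this we mean that vertical edges point up, and that in each layer the lateral edges point from a *high* class to a *low* class. High sites hold $(2d-1)q$ and low sites hold $q$. At this stage the high classes of all layers are vertically aligned.

*Step 2.* Suppose that the high classes are aligned in all layers $y\ge j$, where $1\le j<L$. Apply Lemma 6 with
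$$n=L+1-\max\{y,j\}+\chi,$$
where $\chi=1$ in the columns of the high class for $y>j$, and $\chi=0$ elsewhere. The out-degrees of the formerly high and low classes become

| Layer | Formerly high | Formerly low |
|---|---|---|
| $y<j$ | $2d-1$ | $1$ |
| $y=j$ | $2d-1$ | $0$ |
| $y=j+1$ | $0$ | $2d-1$ |
| $y>j+1$ | $1$ | $2d-1$ |

There are no sources. Adding $q$ to the empty sites gives a layered configuration in which high and low have been exchanged above layer $j$. Doing this for $j=1,\dots,L-1$ produces a checkerboard, with $(2d-1)q$ on one sublattice and $q$ on the other.

*Step 3.* Take $m=\lfloor L/4\rfloor$. Choose $o$ on the high sublattice in layer $y_0$, with $o_\perp$ next to the center. Raise the even sites of that layer to $\rho$ and its odd sites to $2q$. This gives $[O_g]$.

Lemma 6 with $n=(f-g)/4$ now gives $[O_f]$. The condition on edges holds because $f$ and $g$ change by $\pm1$ or $\pm3$. The condition on sources holds by Lemma 4. Raising the first $w$ layers to $\rho$ gives $E^*$.

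Choose $w$ to be a multiple of $12$ of order $\sqrt L$, with $w+1+Cw^2\le m/2$, where $C$ is the constant of Lemma 3. Influence travels at most one site per time step. By Eq. (9), the avalanche therefore agrees with $\mathcal F$ on $\ell\le m/2$ from time $2m$ to time $\tau_0+Cw^2$. Lemma 3 gives
$$J\ge c\,m^{d-1}w\ge cL^{d-1/2},$$
and Lemma 5 shows that this recurs. ∎

*Proof of Theorem 3(b).* Orient the edges along axis $i$ positively if $\sum_{j>i}(x_j-1)$ is even, and negatively otherwise. Every lattice line is oriented consistently, so this orientation also represents $E\equiv dq$. It is compatible with the back-and-forth ordering of the box, which is a directed path through all sites starting at the corner.

Reverse all inward boundary edges by additions, leaving those of the corner for last. Nothing topples until the corner does. Then the sites topple one after another along the path, each exactly once. Hence $T=L^d$ and $\xi\ge cL$, and Lemma 5 applies. ∎

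*Proof of Theorem 3(c).* As in Ref. [9], start from a nearly critical lattice. Raise all sites to $\rho$ and tip a central one. For $\tau<L/2-1$, every site whose distance from the seed is at most $\tau$ and has the parity of $\tau$ topples at time $\tau$.

This follows by induction. A site at distance $\tau$ holds $\rho$ and receives at least $1/(2d)$. A nearer site receives a share from all its $2d$ neighbors. Summing over $\tau$ gives $S\ge cL^{d+1}$, and Lemma 5 applies. ∎

### E. Comparison with earlier estimates

Table I collects the results. Since $\xi\le CL$, Theorem 3(b) gives $\eta=1$. The sublinear radius measured in Ref. [6] therefore does not persist in an unlimited run with ordinary driving. The effective size exponent $3.4$ of Ref. [7] exceeds the BTW ceiling of $3$, but lies inside the interval $3\le\phi\le4$ proved here for $d=2$.

Theorem 1 concerns plain averages, under the driving used in Ref. [6]. Any run that reproduces the mean has $s_{\max}\ge cL^2$, so $\phi=1.84$ cannot be asymptotic. If Eq. (3) holds with $\tau_s<2$ and $\int_0^\infty x^{1-\tau_s}F(x)\,dx<\infty$, then
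$$\phi_c\,(2-\tau_s)=2.\tag{11}$$
The estimates of Ref. [6] violate Eq. (11) in both dimensions. Their values $\tau_s=1.288$ and $1.454$ would require $\phi_c=2.81$ and $3.66$.

**TABLE I.** Estimates of Ref. [6] and the values proved here. The lower bounds for the box refer to ordinary driving. The last row assumes Eq. (3) and refers to accelerated driving.

| | Ref. [6], $d=2$ | Ref. [6], $d=3$ | Box | Cylinder | BTW |
|---|---|---|---|---|---|
| $\phi$ | $1.84\pm0.06$ | $2.54\pm0.09$ | $[d+1,\,d+2]$ | $d+2$ | $\le d+1$ |
| $\kappa$ | – | – | $[d-\frac12,\,d]$ | $d$ | $\le d-1$ |
| $z_f$ | $1.19\pm0.04$ | $1.34\pm0.04$ | $[d,\,d+2]$ | – | – |
| $\eta$ | $0.922\pm0.012$ | $0.897\pm0.051$ | $1$ | – | – |
| $\phi_c(2-\tau_s)$ | $1.31$ | $1.39$ | $2$ | $2$ | – |

## V. Conclusions

We have obtained exact values and rigorous bounds for the exponents of the largest Zhang avalanches in every dimension $d\ge2$. Three facts stand out: i) on the cylinder the largest size is of order $L^{d+2}$, a full power of $L$ above the BTW ceiling; ii) on the open box the steady state produces outputs that exceed the BTW ceiling by a factor of order at least $L^{1/2}$; iii) on the box the largest radius is linear in $L$, and the mean size is of order $L^2$.

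The results have definite limits. The exact values of $\phi$, $z_f$ and $\kappa$ on the box remain open. On the cylinder we have shown that the extreme avalanche can occur from the empty lattice, but not that it recurs in the steady state. Recurrence on the box is proved for ordinary driving only.

Finally, the avalanches constructed here may be far too rare to appear in a simulation. They do not determine $\tau_s$, the dynamical exponent of typical avalanches, or the roughness exponents. A lower bound on the frequency of large discharges would connect the mechanism of Lemma 2 to the anomalous moments observed in Ref. [7].
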